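\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}%
  \z@{.5\linespacing\@plus.7\linespacing}{-\fontdimen2\font}%
  {\normalfont\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Z}{\mathbf Z}

\title[Work-efficient coloring and MIS by cyclic shifts]
{Work-efficient parallel deterministic $(\Delta+1)$-coloring
and maximal independent set by cyclic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that maximal independent set and $({\deg}+1)$-coloring
have deterministic parallel algorithms of linear work and polylogarithmic
depth. The derandomization and the recursive bisection in the proof of Hutton
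and Melrod are both replaced by one pigeonhole argument modulo $k$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a simple graph with $n$ vertices, $m$ edges and maximum degree
$\Delta$. A \emph{maximal independent set} (MIS) is a set of pairwise
nonadjacent vertices that contains a neighbor of every other vertex. A
\emph{$({\deg}+1)$-coloring} gives each vertex $v$ a color in
$\{0,\dots,\deg(v)\}$ so that adjacent vertices get different colors. Such a
coloring uses at most $\Delta+1$ colors. One processor finds either object
greedily in $O(n+m)$ time. A parallel algorithm is \emph{work-efficient} if it
also uses $O(n+m)$ operations (its \emph{work}), while every chain of dependent
operations has length $\poly(\log n)$ (its \emph{depth}).

The first deterministic MIS algorithms of polylogarithmic depth exceeded linear
work by a polynomial factor \cite{KW85,Lub86,ABI86}. Goldberg and Spencer
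\cite{GS89} reduced the factor to $O(\log^2 n)$, and Luby \cite{Lub93} and Han
\cite{Han96} obtained polylogarithmic factors for both MIS and
$(\Delta+1)$-coloring. Much later, Ghaffari and Grunau \cite{GG25} reached a
factor of $\poly(\log\log n)$ for MIS.

\paragraph{State of the Art.}
Two independent papers of August 2026 gave work-efficient deterministic
algorithms for MIS and $(\Delta+1)$-coloring. Ghaffari and Jiang \cite{GJ26}
develop a general method of gradual rounding, which also applies to matching,
hitting set and set cover. Hutton and Melrod \cite{HM26b} give the simplest
proof we know of, and it covers $({\deg}+1)$-coloring as well. For a suitable
$k=\poly(\log n)$, they divide the vertices into $O(k)$ parts with at most
$m/k$ edges inside the parts. They then solve the parts one after another by a
classical algorithm, whose polylogarithmic overhead is cancelled by the factor
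$1/k$.

The difficulty is to find the partition in linear work, and their solution has
two layers. First they solve Luby's bit pair benefit problem by conditional
expectations over a pairwise independent space, following Han \cite{Han95}.
This yields a cut containing at least half of the edges. Then they recurse on
both sides for $\Theta(\log\log n)$ levels. Reading the whole graph at every
level would be too expensive, so the recursion keeps the adjacency arrays
ordered by part and carries lists of active and isolated vertices.

\paragraph{Our Contributions.}
We give a simpler proof of the two main theorems of \cite{HM26b}, on the same
machines and with the same input format.

\begin{theorem}[cf.\ Corollary~\ref{cor:mis}]\label{thm:mis}
There is a deterministic CREW PRAM algorithm for maximal independent set with
$O(n+m)$ work and $\poly(\log n)$ depth.
\end{theorem}

\begin{theorem}[cf.\ Corollary~\ref{cor:coloring}]\label{thm:coloring}
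There is a deterministic \textsc{common} CRCW PRAM algorithm for
$({\deg}+1)$-coloring, and hence for $(\Delta+1)$-coloring, with $O(n+m)$ work
and $\poly(\log n)$ depth.
\end{theorem}

The new step is to produce all $k$ parts at once. We put the vertex whose
binary digits are $v_0,v_1,\dots$ in part
\[
    r_0v_0+r_1v_1+r_2v_2+\cdots \pmod k,
\]
and we choose the shifts $r_0,r_1,\dots$ in order. If the highest digit in
which the endpoints of an edge differ is digit $t$, then exactly one of the $k$
values of $r_t$ puts that edge inside a part. We take the value that does this
to the fewest edges. Each edge is consulted for one shift only, and at most
$m/k$ edges end up inside the parts.

This argument replaces both layers above, that is, Sections~3 and~4 of
\cite{HM26b}. It needs no benefit functions, sample space or conditional
expectations. Since there is no recursion, there are no ordered adjacency
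arrays or vertex lists to maintain. It also allows edge weights, so it reproves
the linear-work weighted defective coloring theorem of \cite{GJ26} (relative
defect $\varepsilon\ge 1/\poly(\log n)$ with $O(1/\varepsilon)$ colors), which
is obtained there from Linial-style color reduction, a combinatorial design and
word-level parallelism.

The passage from the partition to the theorems is that of Hutton and Melrod,
who first used it for randomized algorithms \cite{HM26a}. It calls the same two
classical results as their proof does: MIS and list coloring with
polylogarithmic overhead. The first is quoted from \cite{GS89}. For the second,
\cite{HM26b} relies on the remark that Luby's $(\Delta+1)$-coloring algorithm
also works for lists. A reader who accepts that remark can stop after
Section~\ref{sec:algorithms}. So that nothing here depends on it, we prove the
list version in a short appendix.

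\paragraph{Paper Organization.}
Section~\ref{sec:prelims} fixes the model, Section~\ref{sec:partition}
constructs the partition, and Section~\ref{sec:algorithms} deduces the two
theorems. Appendix~\ref{sec:lists} treats list coloring.

\paragraph{Related Ideas.}
Grouping pairs by their highest differing bit is Han's idea \cite{Han95},
applied by him and in \cite{HM26b} to Luby's sample space \cite{Lub93}. For
$k=2$ our construction is essentially the cut computed in \cite{HM26b}. Our
observation is that it runs modulo any $k$ at the same cost per edge, which
makes the rest of their construction unnecessary. The maps
$v\mapsto\sum_t r_tv_t$ form a standard universal hash family in the sense of
Carter and Wegman \cite{CW79}, and choosing shifts greedily to avoid collisions
is familiar from the displacement method of Tarjan and Yao \cite{TY79}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Model of computation.}
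We measure work and depth on a PRAM \cite{JaJa92} with $\Theta(\log n)$-bit
words and unit-cost arithmetic and bitwise operations. Concurrent reads are
allowed throughout. One step, in Corollary~\ref{cor:coloring}, lets several
processors write the same value to a cell (\textsc{common} CRCW). All other
writes are exclusive (CREW). The vertices are $0,\dots,n-1$, and each comes
with an array of its neighbors in arbitrary order. We assume $n\ge2$ and write
$\ell:=\lceil\log_2 n\rceil$.

\paragraph{Basic subroutines.}
On an array of length $N$, prefix sums take $O(N)$ work and $O(\log N)$ depth.
So does \emph{filtering}, which extracts the marked entries in order
\cite{JaJa92}. We also need the usual parallel counting sort, which appears in
\cite{HM26b} too. We recall its proof.

\begin{lemma}\label{lem:group}
An array of $N$ items with keys in $\{0,\dots,R-1\}$ can be split into $R$
groups by key in $O(N+R)$ work and $O(R+\log(N+1))$ depth.
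\end{lemma}
\begin{proof}
Give each run of $R$ consecutive items (the last may be shorter) to one
processor, which counts the occurrences of every key in $O(R)$ steps. List the
at most $N+R$ counts by key, and for each key by run. Their prefix sums tell
each processor where its items of each key begin in the output, and it copies
them there in $O(R)$ more steps.
\end{proof}

\section{Sparse Partitioning}\label{sec:partition}

Given a partition of the vertices, call an edge \emph{internal} if its
endpoints lie in the same part. Parts may be empty.
Section~\ref{sec:algorithms} uses the following theorem with all weights equal
to $1$.

\begin{theorem}\label{thm:partition}
Suppose the edges of $G$ have nonnegative integer weights, of $O(1)$ words
each, with total $W$. For any $k\ge1$, a partition $V_0,\dots,V_{k-1}$ whose
internal edges weigh at most $W/k$ in total can be found deterministically in
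$O(n+m+k\log n)$ work and $O((k+\log n)\log n)$ depth.
\end{theorem}

\begin{proof}
We fill a table $h\colon\{0,\dots,2^\ell-1\}\to\Z/k\Z$ by doubling, and put
vertex $v$ in part $h(v)$. Start with $h(0):=0$. In round $t=0,\dots,\ell-1$,
choose a shift $r_t\in\Z/k\Z$ as described below and set
\[
    h(2^t+x):=h(x)+r_t \qquad (0\le x<2^t).
\]
Thus $h(v)=\sum_t r_tv_t$, where $v=\sum_t 2^tv_t$ is the binary expansion of
$v$.

Let $E_t$ be the set of edges whose endpoints have highest differing bit $t$.
If $uv\in E_t$ and $u<v$, then $u_t=0$, $v_t=1$ and the higher bits agree, so
\[
    h(u)=h(v)
    \quad\Longleftrightarrow\quad
    r_t=h(u\bmod 2^t)-h(v\bmod 2^t).
\]
Call this last difference the \emph{key} of the edge. It is read from two table
entries filled before round $t$. In round $t$, split $E_t$ into $k$ groups by
key, and let $r_t$ be the key of a lightest group, which may be empty. The
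internal edges of $E_t$ are exactly the edges of that group, whatever the later
shifts are. They carry at most a $1/k$ fraction of the weight of $E_t$, and
summing over $t$ gives the bound $W/k$.

It remains to count the cost. Tabulate $\lfloor\log_2 z\rfloor$ for
$1\le z<2^\ell$ by writing $t$ in cells $2^t,\dots,2^{t+1}-1$. The entry at the
bitwise xor of $u$ and $v$ is their highest differing bit, so
Lemma~\ref{lem:group} forms all the sets $E_t$ in $O(n+m)$ work and $O(\ell)$
depth. By the same lemma and prefix sums, round $t$ takes $O(|E_t|+k+2^t)$ work
and $O(k+\ell)$ depth. A last use of the lemma groups the vertices by $h$. As
$\sum_t|E_t|=m$ and $2^\ell<2n$, the stated bounds follow.
\end{proof}

\section{Maximal independent set and graph coloring}\label{sec:algorithms}

We first state the two classical subroutines. Their exponents do not matter:
any polylogarithmic overhead would do.

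\begin{lemma}[Goldberg and Spencer \cite{GS89}]\label{lem:slow-mis}
A deterministic EREW PRAM algorithm finds an MIS of a graph with $n'\ge2$
vertices and $m'$ edges in $O((n'+m')\log^2 n')$ work and $O(\log^3 n')$ depth.
\end{lemma}

\begin{lemma}[after Luby \cite{Lub93}; proved in
Appendix~\ref{sec:lists}]\label{lem:slow-lists}
Let $H$ have $n'\le n$ vertices and $m'$ edges, and let each vertex $v$ have a
sorted list $L(v)\subseteq\{0,\dots,n-1\}$ of $\deg_H(v)+1$ colors. A proper
coloring of $H$ from these lists can be found deterministically in
$O((n'+m')\ell^3)$ work and $O(\ell^4)$ depth.
\end{lemma}

Both algorithms begin by applying Theorem~\ref{thm:partition} with unit weights
and $k:=\ell^3$. This takes $O(n+m)$ work, since $\ell^4=O(n)$. Writing $m_i$
for the number of edges of $G[V_i]$, we have $\sum_i m_i\le m/\ell^3$. As in
\cite{HM26b}, the parts are then treated in order, each in two steps.
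\begin{enumerate}
\item \emph{Scan.} Read the adjacency arrays of $V_i$, settle some of its
vertices directly, and build the subgraph $H_i$ induced by the rest. We will
ensure that $H_i$ has no isolated vertex. The scan, which includes numbering
the vertices of $H_i$ consecutively, consists of lookups, prefix sums and
filters. It takes $O\big(1+\sum_{v\in V_i}(1+\deg v)\big)$ work and $O(\ell)$
depth.
\item \emph{Call.} If $H_i$ is nonempty, run one of the two subroutines on it.
Having no isolated vertex, $H_i$ has at most $2m_i$ vertices. The call
therefore takes $O(m_i\ell^3)$ work and $O(\ell^4)$ depth.
\end{enumerate}
The total depth is $O(k\ell^4)=O(\log^7 n)$, and the total work is
\[
    O\Big(n+m+k+\sum_{v}(1+\deg v)+\ell^3\sum_i m_i\Big)=O(n+m).
\]
It remains to describe the scan for each problem.

\begin{corollary}\label{cor:mis}
An MIS of $G$ can be found deterministically in $O(n+m)$ work and
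$O(\log^7 n)$ depth, without concurrent writes.
\end{corollary}
\begin{proof}
Keep a set $M$, initially empty, as an array of flags. Let $A_i$ be the set of
vertices of $V_i$ that have no neighbor in $M$ when $V_i$ is reached. Each
vertex tests this by summing the flags of its neighbors. The isolated vertices
of $G[A_i]$ join $M$, and the other vertices of $A_i$ form $H_i$. Add to $M$
the MIS of $H_i$ given by Lemma~\ref{lem:slow-mis}. Altogether we have added an
MIS of $G[A_i]$. Hence $M$ is still independent, and every vertex of $V_i$ now
lies in $M$ or has a neighbor there. After the last part, $M$ is an MIS of $G$.
\end{proof}

\begin{corollary}\label{cor:coloring}
A $({\deg}+1)$-coloring of $G$ can be found deterministically in $O(n+m)$ work
and $O(\log^7 n)$ depth.
\end{corollary}
\begin{proof}
Let $v\in V_i$ have $d(v)$ neighbors in $V_i$. When $V_i$ is reached, at most
$\deg(v)-d(v)$ neighbors of $v$ are colored, so they leave at least $d(v)+1$
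colors of $\{0,\dots,\deg(v)\}$ unused. Let $L(v)$ consist of the $d(v)+1$
smallest unused colors. To find them, take an array indexed by
$0,\dots,\deg(v)$, mark each neighbor's color that falls in this range, and
filter. The marking is our only concurrent write. If $d(v)=0$, give $v$ the one
color in $L(v)$. The other vertices of $V_i$ form $H_i$, in which $v$ has
degree $d(v)$, so Lemma~\ref{lem:slow-lists} colors them properly from their
lists. No list contains the color of a neighbor in an earlier part, so the
whole coloring stays proper.
\end{proof}

\appendix
\section{List coloring with polylogarithmic overhead}\label{sec:lists}

We claim no novelty for Lemma~\ref{lem:slow-lists}. The proof below shrinks the
lists step by step while controlling a measure of conflict, as Bamberger, Kuhn
and Maus do \cite{BKM20}. It schedules these choices by a weighted partition,
as Ghaffari and Kuhn do \cite{GK21}.

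\begin{proof}[Proof of Lemma~\ref{lem:slow-lists}]
It suffices to properly color $n'/24$ or more of the vertices in
$O((n'+m')\ell^2)$ work and $O(\ell^3)$ depth. Indeed, we can then delete them
and remove their colors from their neighbors' lists, using merge sort
\cite{Col88} at a cost of $O((n'+m')\ell)$ work and $O(\ell)$ depth. A vertex
loses at least as many neighbors as colors, so trimming the lists gives an
instance of the same form, and $O(\ell)$ repetitions color everything. We may
assume $n'\ge2$.

Let $S(v)$ be the longest prefix of $L(v)$ whose length is a power of two, so
that $\deg_H(v)/2<|S(v)|\le2^\ell$. We will shrink these sets to singletons. At
any moment, an edge $uv$ with $u<v$ has weight
\[
    w(uv):=\frac{\big|S(u)\cap[\min S(v),\max S(v)]\big|}{|S(u)|\,|S(v)|}
    \;\le\;\frac1{|S(v)|}.
\]
Two binary searches compute a weight, and scaling by $4^\ell$ makes all weights
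$O(\ell)$-bit integers. The total weight $W$ is initially at most
$\sum_v\deg_H(v)/|S(v)|\le2n'$.

To \emph{halve} $v$ is to replace $S(v)$ by its lower or its upper half; a
singleton is left alone. When one endpoint of an edge is halved,
\begin{equation}\label{eq:halve}
\text{the two possible new weights of the edge average to at most its old
weight.}
\end{equation}
This is trivial for a singleton. Otherwise the denominator is halved, and the
two possible numerators count disjoint subsets of the set counted before. In
particular, halving one endpoint at most doubles the weight.

A \emph{sweep} halves every vertex once, as follows. Apply
Theorem~\ref{thm:partition} to $H$ with the current weights and $3\ell$ parts,
and visit the parts in order. All vertices of the current part are halved
simultaneously, each choosing the half that minimizes the total weight of its
edges to other parts. Such an edge has just one endpoint in the current part,
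so by \eqref{eq:halve} the total weight of the non-internal edges never
increases. The internal edges start with weight at most $W/(3\ell)$, and this
at most quadruples. Hence a sweep multiplies $W$ by at most $1+1/\ell$. It
takes $O((n'+m')\ell)$ work and $O(\ell^2)$ depth.

After $\ell$ sweeps, each $S(v)$ is a single tentative color, and
$W\le(1+1/\ell)^\ell\cdot2n'<6n'$. An edge now has weight $1$ if its endpoints
have the same tentative color, and weight $0$ otherwise. Apply
Theorem~\ref{thm:partition} once more, with $12$ parts. Fewer than $n'/2$ edges
of weight $1$ are internal, and every vertex that is the larger endpoint of
such an edge withdraws. Some part retains at least $n'/24$ vertices, and no
edge of weight $1$ joins two of them. Make their tentative colors permanent.
\end{proof}

\end{document}
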